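# A short proof of the Denisov–Kupin asymptotics for the polynomial Szegő class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov and Kupin proved Szegő-type asymptotics, in the unit disc and in $L^2$ of the circle, for the orthogonal polynomials of a measure whose density $w$ satisfies $\int p\log w>-\infty$, where $p\ge0$ is a trigonometric polynomial. We give a one-page proof of the full theorem. It rests on an elementary inequality and two textbook facts, whose short proofs are also included. It uses no sum rules, semicontinuity of entropy, conformal maps, or Rakhmanov's theorem. It also applies to weights $p$ that are not polynomials.

## 1. The theorem

Let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Unless another measure is named, "a.e.", "in measure" and $\|\cdot\|_r$ refer to $m$. Boundary values are nontangential.

Let $d\sigma=w\,dm+d\sigma_s$ be a probability measure on $\mathbb T$ with infinite support, where $\sigma_s$ is singular. Let $\varphi_n$ be its orthonormal polynomials, with positive leading coefficients. Put $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$, so that $|\varphi_n^*|=|\varphi_n|$ on $\mathbb T$.

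Fix points $\zeta_1,\dots,\zeta_N\in\mathbb T$ and positive integers $\kappa_1,\dots,\kappa_N$, and set

$$
p(t)=\prod_{k=1}^N|t-\zeta_k|^{2\kappa_k},\qquad
q(z)=\prod_{k=1}^N\left(\frac{(z-\zeta_k)^2}{-\zeta_k z}\right)^{\kappa_k}.
$$

Then $q=p$ on $\mathbb T$, and $1/q$ is holomorphic in $\mathbb D$. The measure $\sigma$ is in the *polynomial Szegő class* if

$$
\int p\log w\,dm>-\infty. \tag{1}
$$

Since $\log^+w\le w$, this is equivalent to $p\log w\in L^1(m)$. It forces $w>0$ a.e.

For real $u\in L^1(m)$, write

$$
Su(z)=\int\frac{t+z}{t-z}\,u(t)\,dm(t),\qquad z\in\mathbb D.
$$

The modified Szegő function and the modified reversed polynomials of Denisov and Kupin are

$$
\tilde D=\exp\frac{S(p\log w)}{2q},\qquad
\tilde\varphi_n^*=\exp\frac{S(p\log|\varphi_n^*|)}{q}. \tag{2}
$$

**Theorem 1** (Denisov–Kupin [1, Theorems 0.3 and 0.4]). *If (1) holds, then $\tilde D\tilde\varphi_n^*\to1$ locally uniformly in $\mathbb D$, and*

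$$
\lim_{n\to\infty}\int|\tilde D\tilde\varphi_n^*-1|^2\,dm=0.
$$

### Earlier work

The case $p=1$ is the classical theorem of Szegő and Geronimus; see [9, Chapter 2]. For general $p$, the only proof I know in the literature is that of [1], announced in [2]. It is written out for $\kappa_k=1$ and has two stages.

1. Convergence in the disc is derived from higher-order sum rules for CMV matrices, adapted from Nazarov, Peherstorfer, Volberg and Yuditskii [7]. This stage also uses semicontinuity of entropy, and compactness and factorization in $H^2$.
2. Convergence in $L^2$ is derived from the first stage, a growth estimate near the circle, conformal maps of domains with corners, and Rakhmanov's theorem that $|\varphi_n|^2d\sigma\to dm$ weakly.

Two results on the modulus of $\varphi_n$ are closely related. Máté, Nevai and Totik [6] proved that $|\varphi_n|\sqrt w\to1$ in $L^2(m)$ whenever $w>0$ a.e. Khrushchev [3] proved that $\log(|\varphi_n|^2w)\to0$ in $L^1(m)$ for Szegő measures. Neither result is used below.

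### What is new

The contribution is the proof. We obtain both assertions of Theorem 1, for all multiplicities $\kappa_k$, from the single statement

$$
\big\|\,p\log(|\varphi_n|\sqrt w)\,\big\|_1\to0.
$$

A direct proof of this statement, by inequality (4) below, replaces the first stage of [1]. Kolmogorov's inequality replaces the second. The argument uses neither Szegő's theorem nor the recurrence for $\varphi_n$. It also extends the theorem to some measures that lie in no polynomial Szegő class (Theorem 3).

One device is borrowed. We pair $|\varphi_n|\sqrt w$ with $g/|\varphi_n|$, where $g$ is a continuous approximation to $w^{-1/2}$. This comes from the proofs of Rakhmanov's theorem developed by Máté, Nevai, Totik and Rakhmanov; see [5], [8], [9, Section 9.1] and [10, Section 4].

## 2. The two facts we use

**Fact A** (Bernstein–Szegő approximation; [9, Section 1.7]). *The zeros of $\varphi_n$ lie in $\mathbb D$, and for every continuous $f$ on $\mathbb T$,*

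$$
\int \frac{f}{|\varphi_n|^{2}}\,dm\to\int f\,d\sigma.
$$

**Fact B** (Kolmogorov's inequality [4]). *For real $u\in L^1(m)$, the function $Su$ has finite boundary values a.e. They satisfy $\operatorname{Re}Su=u$ a.e. and*

$$
\int|Su|^{1/2}\,dm\le2\|u\|_1^{1/2}.
$$

Fact A holds for every $\sigma$ with infinite support, and Fact B does not involve $\sigma$. Both are proved in the Appendix.

## 3. The proof

Put $a_n=|\varphi_n|\sqrt w$. Then

$$
\|a_n\|_2^2\le\int|\varphi_n|^2\,d\sigma=1. \tag{3}
$$

**Proposition 2.** *Suppose $w>0$ a.e. Let $p$ be any nonnegative function in $L^2(m)$ with $p\log w\in L^1(m)$. Then $\|p\log a_n\|_1\to0$.*

*Proof.* For all $a,b>0$,

$$
|\log a|\le|a-b|+|\log(ab)|. \tag{4}
$$

Indeed:

- if $a\ge1$ and $b\ge1$, then $\log a\le\log(ab)$;
- if $a\ge1>b$, then $\log a\le a-1\le a-b$;
- if $a<1$, then $-\log a=\log b-\log(ab)$, and $\log b\le b-1\le b-a$.

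Choose a Borel set $E$ with $m(E)=1$ and $\sigma_s(E)=0$, on which $0<w<\infty$. Let $h=w^{-1/2}$ on $E$ and $h=0$ off $E$. Then $\int h^2\,d\sigma=1$.

Let $g>0$ be continuous on $\mathbb T$, and put $b_n=g/|\varphi_n|$. The product $a_nb_n=g\sqrt w$ does not depend on $n$. By (3) and Fact A,

$$
\limsup_n\|a_n-b_n\|_2^2\le1-2\int g\sqrt w\,dm+\int g^2\,d\sigma=\int(g-h)^2\,d\sigma.
$$

Apply (4) to $a_n$ and $b_n$, multiply by $p$, and integrate. The Cauchy–Schwarz inequality gives

$$
\limsup_n\|p\log a_n\|_1\le R(g):=\|p\|_2\,\|g-h\|_{L^2(\sigma)}+\int_E p\,\Big|\log\frac gh\Big|\,dm.
$$

It remains to make $R(g)$ small. Let $h_k=\min\{k,\max\{h,1/k\}\}$. Then $h_k\to h$ pointwise, and $h_k$ lies between $1$ and $h$. Hence $|h_k-h|\le1+h$ everywhere, and $|\log(h_k/h)|\le\frac12|\log w|$ on $E$. By dominated convergence, $R(h_k)\to0$.

For fixed $k$, Lusin's theorem gives continuous functions $g_j:\mathbb T\to[1/k,k]$ that converge to $h_k$ almost everywhere with respect to $\sigma+m$. By dominated convergence again, $R(g_j)\to R(h_k)$. So the infimum of $R(g)$ over positive continuous $g$ is $0$. ∎

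**Proof of Theorem 1.** Put $u_n=p\log a_n$ and $\xi_n=\tilde D\tilde\varphi_n^*$. By (2) and Proposition 2,

$$
\xi_n=\exp(Su_n/q),\qquad\|u_n\|_1\to0.
$$

In the disc, $|Su_n(z)|\le2\|u_n\|_1/(1-|z|)$ and $1/q$ is holomorphic. Hence $\xi_n\to1$ locally uniformly.

On the circle, $\xi_n=\exp(Su_n/p)$ a.e., where $p$ is real, nonzero a.e., and independent of $n$. Fact B now has two consequences. First, $|\xi_n|=\exp(u_n/p)=a_n$, so $\|\xi_n\|_2\le1$ by (3). Second, $Su_n\to0$ in measure, so $\xi_n\to1$ in measure.

Fix $\varepsilon>0$ and let $G_n=\{t\in\mathbb T:|\xi_n(t)-1|>\varepsilon\}$. Using $\|\xi_n\|_2\le1$, and Cauchy–Schwarz on $G_n$, we get

$$
\|\xi_n-1\|_2^2\le2\operatorname{Re}\int(1-\xi_n)\,dm\le2\|\xi_n-1\|_1\le2\varepsilon+4\,m(G_n)^{1/2}.
$$

Since $m(G_n)\to0$ and $\varepsilon$ is arbitrary, $\|\xi_n-1\|_2\to0$. ∎

## 4. Two complements

Nothing in this section is needed for Theorem 1.

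### Weights that are not polynomials

**Theorem 3.** *Let $q$ be meromorphic in $\mathbb D$, with boundary values $p$ that are real and nonzero a.e. Suppose $p\in L^2(m)$ and $p\log w\in L^1(m)$, and define $\tilde D$ and $\tilde\varphi_n^*$ by (2). Then $\tilde D\tilde\varphi_n^*\to1$ in $L^2(m)$, and locally uniformly in $\mathbb D$ away from the zeros of $q$.*

*Proof.* The hypotheses force $w>0$ a.e. Proposition 2, applied to $|p|$, gives $\|p\log a_n\|_1\to0$. The proof of Theorem 1 now applies unchanged, since $1/q$ is holomorphic away from the zeros of $q$. ∎

For example, take

$$
q(z)=\exp\left[\Big(\frac{1+z}{1-z}\Big)^2\right],\qquad p(e^{i\theta})=e^{-\cot^2(\theta/2)}.
$$

Theorem 3 then covers the density $w(e^{i\theta})=c\exp(-e^{1/|\theta|})$, $0<|\theta|\le\pi$, which satisfies (1) for no polynomial weight.

### Modified wave operators

Denisov and Kupin deduce the existence of modified wave operators from Theorem 1 [1, Theorem 0.5]. We follow their computation on monomials, but avoid their use of formulas for the modifying factor in terms of Verblunsky coefficients.

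Assume (1). By Fact B, $|\tilde D|^2=w$ and $|\tilde\varphi_n^*|=|\varphi_n^*|$ a.e. Let $\psi_n$ be any unimodular Borel function on $\mathbb T$ equal a.e. to $\tilde\varphi_n^*/\varphi_n^*$. Let $J:L^2(m)\to L^2(\sigma)$ be the unitary map that identifies the two CMV bases [9, Section 4.2]:

$$
Jt^{-k}=t^{-k}\varphi_{2k}^*\quad(k\ge0),\qquad Jt^k=t^k\,\overline{\varphi_{2k-1}^*}\quad(k\ge1).
$$

Let $\Delta=1/\tilde D$ on $E$ and $\Delta=0$ off $E$. In the next statement, functions stand for multiplication operators.

**Corollary 4** (Denisov–Kupin). *As $n\to\infty$, in the strong topology of operators from $L^2(m)$ to $L^2(\sigma)$,*

$$
\psi_{2n}\,t^nJt^{-n}\to\Delta,\qquad\overline{\psi_{2n}}\,t^{-n}Jt^n\to\overline\Delta.
$$

*Proof.* By Theorem 1, $\int|\varphi_n|^2\,d\sigma_s=1-\|\xi_n\|_2^2\to0$. Together with $\xi_n\to1$ in $L^2(m)$, this shows that $\psi_n\varphi_n^*\to\Delta$ in $L^2(\sigma)$, and that $|\varphi_n|^2d\sigma\to dm$ in total variation.

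The function $B_n=z\varphi_n/\varphi_n^*$ is unimodular on $\mathbb T$, and $\int B_n\,dm=0$. The Szegő recurrence reads

$$
\rho_n\varphi_{n+1}=z\varphi_n-\bar\alpha_n\varphi_n^*,\qquad \rho_n=(1-|\alpha_n|^2)^{1/2}.
$$

Taking the inner product with $\varphi_n^*$ gives $\bar\alpha_n=\int B_n|\varphi_n|^2\,d\sigma\to0$. Hence $\varphi_{n+1}^*/\varphi_n^*=(1-\alpha_nB_n)/\rho_n\to1$ uniformly on $\mathbb T$. It follows that $\psi_n\varphi_{n+j}^*\to\Delta$ in $L^2(\sigma)$ for each fixed $j\in\mathbb Z$.

For $n>|l|$, the two unitary operators in the statement send $t^l$ to

$$
t^l\psi_{2n}\varphi_{2n-2l}^*\qquad\text{and}\qquad t^l\,\overline{\psi_{2n}\varphi_{2n+2l-1}^*}.
$$

These tend to $t^l\Delta$ and $t^l\overline\Delta$. Multiplication by $\Delta$ or $\overline\Delta$ is an isometry from $L^2(m)$ to $L^2(\sigma)$, and trigonometric polynomials are dense in $L^2(m)$. The corollary follows. ∎

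## Appendix. Proofs of the two facts

These classical arguments are included so that Theorem 1 depends only on basic measure theory and Fatou's theorem on boundary values.

**Proof of Fact A.** Let $n\ge1$. If $\varphi_n=(z-z_0)P$, then $zP=\varphi_n+z_0P$, and $\varphi_n\perp P$ in $L^2(\sigma)$. Therefore $(1-|z_0|^2)\|P\|_{L^2(\sigma)}^2=1$, so $|z_0|<1$. Consequently $\varphi_n^*$ has no zeros in $\overline{\mathbb D}$, and it is coprime to $\varphi_n$.

The leading coefficient of $\varphi_n$ is $\varphi_n^*(0)$. For $0\le k\le n$, the mean value property and orthogonality give

$$
\int\frac{t^{-k}\varphi_n}{|\varphi_n|^2}\,dm=\int\frac{t^{n-k}}{\varphi_n^*}\,dm=\frac{\delta_{kn}}{\varphi_n^*(0)}=\int t^{-k}\varphi_n\,d\sigma.
$$

So the real measure $|\varphi_n|^{-2}dm-d\sigma$ annihilates the functions $t^{-k}\varphi_n$ and their conjugates $t^{k-n}\varphi_n^*$. It therefore annihilates $t^{-n}(U\varphi_n+V\varphi_n^*)$ for all polynomials $U,V$ of degree at most $n$.

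Every polynomial $Q$ of degree at most $2n$ has the form $U\varphi_n+V\varphi_n^*$: by coprimality, choose $V$ of degree less than $n$ with $V\varphi_n^*\equiv Q\pmod{\varphi_n}$. Thus $|\varphi_n|^{-2}dm$ and $d\sigma$ give the same integral to $t^j$ for $|j|\le n$. In particular, both are probability measures. Uniform approximation of $f$ by trigonometric polynomials finishes the proof. ∎

**Proof of Fact B.** First let $u\ge0$ with $\|u\|_1>0$, and put $F=Su$. Then $\operatorname{Re}F$ is the Poisson integral of $u$, so it is positive and has boundary values $u$ a.e. Fatou's theorem, applied to the bounded function $1/(1+F)$, shows that $F$ has boundary values in $\mathbb C\cup\{\infty\}$ a.e.

Since $|\arg F^{1/2}|<\pi/4$, for $r<1$ we have

$$
\int|F(rt)|^{1/2}\,dm(t)\le\sqrt2\int\operatorname{Re}F^{1/2}(rt)\,dm(t)=\sqrt{2F(0)}=\sqrt{2\|u\|_1}.
$$

By Fatou's lemma, the boundary values satisfy the same bound. In particular, they are finite a.e. For general real $u=u_+-u_-$, this gives

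$$
\int|Su|^{1/2}\,dm\le\sqrt{2\|u_+\|_1}+\sqrt{2\|u_-\|_1}\le2\|u\|_1^{1/2}.\qquad∎
$$
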